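\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Optimal lots-drawing in every market]{Three tubes per degree:\\
Optimal lots-drawing in every market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the public assignment of workers to jobs by drawing lots from ordered
tubes. B\'o and Chen showed that two tubes on each side guarantee a maximum
matching when the only constraint is that no worker serves in his home region and
the market satisfies a regularity condition. We remove both restrictions. Under
the regional constraint alone, two tubes on each side suffice in every market.
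With $k$ degrees of qualification, arbitrary eligibility rules and an arbitrary
ranking of jobs, three worker tubes per degree and $2k+2$ job tubes suffice,
however many regions there are. Identical workers and identical jobs are never
put in different tubes, and every draw yields a maximum matching that is also
optimal for the higher degrees and the higher-ranked jobs. Both bounds are exact
for every $k$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we determine how many tubes a public lottery needs in order to
produce an optimal assignment whatever lots are drawn. The setting is the one that
\citet{BC} developed from the appointment procedures of the Chinese imperial civil
service. Names of workers and names of jobs are placed in two ordered lists of
tubes. Workers are called tube by tube, and each draws a job from the first tube
that still holds one he may take. No match is ever revised. Two constraints decide
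which jobs a worker may take: \emph{eligibility}, which depends on his examination
degree, and the \emph{rule of avoidance}, which excludes his home region.

The main design result of \citet[Theorem 3]{BC} concerns avoidance alone. Call a
market \emph{regular} if, after a region with the most workers is set aside, at
least as many workers as jobs remain. They prove that in a regular market two
tubes on each side guarantee a maximum matching. Regularity is a real restriction.
When workers and jobs are equally numerous, as in their model of the Qing
procedures, it requires the region that supplies the most workers to have at least
that many vacancies. For markets with eligibility constraints, they ask under what
assumptions one can fill as many jobs as possible, give priority to high-level
workers and jobs, and remain \emph{anonymous}, that is, keep identical workers and
identical jobs in the same tube.

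We show that no assumption is needed. Under avoidance alone, every market has an
anonymous two-by-two solution, chosen from two candidates by a single inequality
(Theorem~\ref{thm:two}).

Our main result covers eligibility and priorities as well. In every market with
$k$ degrees, the workers of each degree can be divided into at most three tubes,
and the jobs into at most $2k+2$ tubes, so that all three objectives are met in
every draw (Theorem~\ref{thm:main}). These numbers do not depend on the size of
the market, the number of regions, or the number of job categories. In particular,
six tubes on each side suffice for the two-degree model of B\'o and Chen.

Finally, neither three tubes per degree nor $2k+2$ job tubes can be improved, for
any $k$ (Theorem~\ref{thm:lower}). If different degrees are allowed to share a
tube, the job bound remains exact, and $2k+1$ worker tubes can still be necessary.

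\subsection{Related Literature}

The model, the objectives and the notion of anonymity are due to \citet{BC}. They
also show that any maximum matching can be reproduced by giving each matched
worker and job a tube of its own (their Proposition~7), which gives up anonymity
and any bound on the number of tubes. Their Proposition~8 states that anonymity,
maximum size and priority for high levels are incompatible. Its proof fixes the
order of the job tubes and then selects a market, so it applies to arrangements
chosen before the market is known. Our tubes, like those in their Theorem~3, are
chosen after the lists of workers and vacancies are announced and before any lot
is drawn. Theorem~\ref{thm:main} shows that the incompatibility does not hold
under this timing.

A second line of work asks which orders make greedy matching succeed. In
\citet{EFF}, the designer orders one side and an adversary orders the other, and
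in general only a fraction of the maximum can be guaranteed. They note that an
adaptive designer obtains a perfect matching by following sets that are tight for
Hall's condition. \citet{AHS} observe that every feasible transportation problem
is solved greedily by some order of its arcs, and characterize the graphs for
which one order serves all feasible supplies and demands. Tubes are more
restrictive than an order of arcs, because they order only groups of workers and
groups of jobs and leave the rest to chance. Sports draws avoid dead ends
differently, by computing the admissible options while the draw is under way
\citep{BW,Csato}. Our proofs use the classical theorems of \citet{Hall} and
\citet{MD}, and the idea of decomposing a bipartite graph along sets of largest
deficiency \citep{DM}.

Section~\ref{sec:model} presents the framework. Section~\ref{sec:avoid} treats
avoidance alone, and Section~\ref{sec:main} proves the main result.
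Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:disc}
concludes.

\section{Lots-drawing procedures: A theoretical framework}\label{sec:model}

\subsection{Model}

A \textbf{market} $G=(W,J)$ has finite sets of workers $W$ and jobs $J$. Each
worker has a \textbf{region} and a \textbf{degree} in $\{1,\dots,k\}$. Each job
has a region, a \textbf{level} in $\{1,2,\dots\}$, and an arbitrary set of degrees
to which it is \textbf{open}. Degree $1$ and level $1$ are the highest. A worker
and a job are \textbf{compatible} if the job is open to his degree and their
regions differ. A \textbf{matching} is a set of disjoint compatible pairs.

We write $W^c$ for the workers of degree $c$, $W^{\le c}$ for those of degrees
$1,\dots,c$, and $J^{\le h}$ for the jobs of levels $1,\dots,h$. For a set $X$ of
workers or of jobs and a region $r$, let $X_r$ be its members from $r$, and let
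$X_{-r}=X\setminus X_r$. A \textbf{type} consists of all workers with a given
region and degree, or of all jobs with a given region, level and set of eligible
degrees.

A \textbf{sequence of tubes} is an ordered partition of $W$ together with an
ordered partition of $J$. Empty tubes are discarded and not counted. In a
\textbf{run} of the sequence, the workers are called tube by tube, in any order
within a tube. A worker who is called finds the first job tube containing a vacant
compatible job and takes any such job from it. If there is none, he stays
unmatched. The runs are exactly the executions generated by the assignment plans
of \citet{BC}, so a statement about every run holds for every realization of
chance.

\subsection{Objectives}

\begin{defn}
A matching is \textbf{optimal} if, for every $c$ and every $h$, no matching
matches more workers of $W^{\le c}$ and no matching fills more jobs of
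$J^{\le h}$.
\end{defn}

Taking $c=k$ shows that an optimal matching has maximum size.

\begin{defn}
A sequence of tubes is \textbf{anonymous} if each tube is a union of types. It is
\textbf{separated} if no worker tube contains workers of different degrees.
\end{defn}

When lots are drawn uniformly, an anonymous sequence gives workers of the same
type the same lottery over jobs.

\section{Optimal lots-drawing under the rule of avoidance}\label{sec:avoid}

In this section every job is open to every worker. The sequence of \citet{BC} has
the form
\[
\varphi_r=\bigl\{\langle W_r,W_{-r}\rangle,\ \langle J_{-r},J_r\rangle\bigr\},
\]
where $r$ is a region with the most workers. Without regularity, it can fail for
every choice of $r$.

\begin{example}
Regions $1,2,3$ have two workers each, and each region $i=1,\dots,6$ has one job
$j_i$. A perfect matching exists. Under $\varphi_1$, the workers from region $1$
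may draw $j_2,j_4$ and those from region $2$ may draw $j_5,j_6$. Under
$\varphi_4$, they may draw $j_2,j_5$ and $j_1,j_6$, respectively. In both cases
$j_3$ stays vacant. The other choices of $r$ are symmetric.
\end{example}

The remedy is to allow also the sequence in which the two sides exchange roles:
\[
\psi_r=\bigl\{\langle W_{-r},W_r\rangle,\ \langle J_r,J_{-r}\rangle\bigr\}.
\]

\begin{thm}\label{thm:two}
Suppose that avoidance is the only constraint. Let $a$ be a region with the most
workers and $b$ a region with the most jobs. If $|W_{-a}|\ge|J_{-b}|$, every run
of $\varphi_b$ produces a maximum matching. If $|W_{-a}|\le|J_{-b}|$, every run of
$\psi_a$ does.
\end{thm}

\begin{proof}
We need only consider a run that leaves a worker $w$ unmatched and a job $j$
vacant. They are incompatible, so they belong to the same region $t$. Every
compatible pair has a member outside $t$, so no matching has more than
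$|W_{-t}|+|J_{-t}|$ pairs. Our run matches all of $W_{-t}$, since $j$ stays
vacant, and fills all of $J_{-t}$, since $w$ stays unmatched. It therefore attains
this bound if no worker of $W_{-t}$ holds a job of $J_{-t}$.

Consider $\varphi_b$ with $|W_{-a}|\ge|J_{-b}|$. If $t\ne b$, then $j$ is in the
first job tube, so every worker of $W_{-t}$ took another job from that tube. This
gives $|J_{-b}|>|W_{-t}|\ge|W_{-a}|$, a contradiction. Hence $t=b$, and $w$ is in
the first worker tube. When he was called, $J_{-b}$ had already been filled by
workers of $W_b$, as required.

Consider $\psi_a$ with $|W_{-a}|\le|J_{-b}|$. If $t\ne a$, then $w$ is in the
first worker tube, so every job of $J_{-t}$ was taken by another worker from that
tube. This gives $|W_{-a}|>|J_{-t}|\ge|J_{-b}|$, a contradiction. Hence $t=a$, and
$j$ is in the first job tube. Every worker of $W_{-a}$ therefore took a job in
$J_a$, as required.
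\end{proof}

Both sequences are anonymous. Regular markets satisfy
$|W_{-a}|\ge|J_{-a}|\ge|J_{-b}|$ and so fall under the first case. Since a single
tube on either side can be insufficient \citep[Proposition~6]{BC}, two-by-two is
the exact requirement for the whole class of avoidance markets.

\section{Optimal lots-drawing under eligibility and avoidance}\label{sec:main}

\subsection{Main result}

We now return to the general model. Each degree $c$ receives a budget of
$\alpha_c(G)$ worker tubes and $\beta_c(G)$ job tubes, as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Workers of degree $c$ in $G$ & $\alpha_c(G)$ & $\beta_c(G)$\\
\midrule
There are none & 0 & 0\\
They come from exactly one region & 1 & 1\\
They come from several regions but have the same compatible jobs & 2 & 1\\
They do not all have the same compatible jobs & 3 & 2\\
\bottomrule
\end{tabular}
\end{center}
Let $\beta(G)=\sum_c\beta_c(G)$. A sequence is \textbf{within budget} if it is
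anonymous and separated and has at most $\alpha_c(G)$ worker tubes of each degree
$c$.

\begin{thm}\label{thm:main}
Every market $G$ has a sequence within budget, with at most $\beta(G)+2$ job
tubes, all of whose runs produce optimal matchings. In particular, three worker
tubes per degree and $2k+2$ job tubes always suffice.
\end{thm}

Before the proof, we record two consequences. In the historical model of
\citet{BC} there are two degrees, $A$ and $B$, and three categories of jobs,
$J^A$, $J^{AB}$ and $J^B$, named after the degrees to which they are open. A
matching \emph{prioritizes high-levels} if it is Pareto undominated in four
counts: its size, the matched workers of degree $A$, the filled jobs of $J^A$, and
the filled jobs of $J^{AB}$.

\begin{cor}\label{cor:hist}
Every market of the historical model has an anonymous sequence with at most six
tubes on each side, all of whose runs produce maximum matchings that prioritize
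high-levels.
\end{cor}

\begin{proof}
Rank $A$ above $B$, and give $J^A,J^{AB},J^B$ the levels $1,2,3$. An optimal
matching maximizes each of the first three counts and the sum of the last two, so
it is undominated.
\end{proof}

\begin{cor}
Let compatibility be given by any bipartite graph in which the workers have $k$
distinct neighborhoods. Some sequence with at most $k$ worker tubes and $k+2$ job
tubes keeps agents on the same side with equal neighborhoods together and produces
a maximum matching in every run.
\end{cor}

\begin{proof}
Treat the $k$ neighborhoods as degrees and use a single level. Put all workers in
one region and all jobs in another. Then $\alpha_c=\beta_c=1$ for every $c$.
\end{proof}

We build the sequence backwards. We choose workers of one degree to draw last, and
arrange the other tubes so that they always leave vacancies that these workers can
fill. When this step is not available, the market splits into two smaller ones
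whose budgets add up to at most the original budget.

\subsection{Bottlenecks and cuts}

A \textbf{submarket} is obtained by deleting whole types. No budget increases when
we pass to a submarket. We write $N(X)$ for the set of agents compatible with some
member of $X$ in the market under discussion. It is always a union of types. A set
is \textbf{coverable} if some matching matches all its members. A set of workers
\textbf{can fill} a set of jobs if some matching fills those jobs using only those
workers.

We use two classical facts. By Hall's theorem, a set $U$ on one side of the market
is coverable if and only if $|N(X)|\ge|X|$ for all $X\subseteq U$. By the
Mendelsohn--Dulmage theorem, if $U\subseteq W$ and $V\subseteq J$ are each
coverable, then so is $U\cup V$.

Let $U$ be a union of types on one side. A \textbf{bottleneck} of $U$ is a subset
$S\subseteq U$ that maximizes $|S|-|N(S)|$. The following properties are standard.

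\begin{lem}\label{lem:bottle}
Let $S$ be a bottleneck of $U$.
\begin{enumerate}
\item[(a)] $N(S)$ can be matched into $S$.
\item[(b)] $U\setminus S$ can be matched to agents outside $N(S)$.
\item[(c)] $S=\{u\in U:N(u)\subseteq N(S)\}$, so $S$ is a union of types.
\item[(d)] If $U$ is not coverable, then $|S|>|N(S)|$.
\end{enumerate}
\end{lem}

\begin{proof}
If some $X\subseteq N(S)$ had fewer than $|X|$ neighbors in $S$, deleting those
neighbors from $S$ would increase $|S|-|N(S)|$. If some $X\subseteq U\setminus S$
had fewer than $|X|$ neighbors outside $N(S)$, adding $X$ to $S$ would increase
it. Hall's theorem now gives (a) and (b), and it gives (d) directly. Part (c)
follows from (b).
\end{proof}

A \textbf{cut} of $G$ is a partition into submarkets $G'=(W',J')$ and
$G''=(W'',J'')$ with $W''=N(J'')$. Any division of the job types into $J'$ and
$J''$ determines a cut. To \textbf{overlay} several lists of job tubes is to form
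the list whose $i$th tube is the union of their $i$th tubes. Its length is that of
the longest list.

\begin{lem}\label{lem:cut}
Let $(G',G'')$ be a cut of $G$.
\begin{enumerate}
\item[(a)] For every $c$, we have $\alpha_c(G')+\alpha_c(G'')\le\alpha_c(G)$ and
$\beta_c(G')+\beta_c(G'')\le\beta_c(G)$.
\item[(b)] Let $\varphi'$ and $\varphi''$ be sequences for $G'$ and $G''$, and
suppose that every run of $\varphi'$ fills $J'$. Put the worker tubes of
$\varphi'$ before those of $\varphi''$, and overlay the job tubes. Every run of
the resulting sequence is a run of $\varphi'$ followed by a run of $\varphi''$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The claim is clear unless degree $c$ occurs in both parts. In that case its
workers in $W''$ have compatible jobs in $J''$ and its workers in $W'$ do not, so
its budgets in $G$ are $(3,2)$. Some job of $J''$ is open to $c$, and every such
job is incompatible with every degree-$c$ worker of $W'$. All these jobs and
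workers therefore lie in one region $r$, and the budgets in $G'$ are $(1,1)$.
Since types are not split, no degree-$c$ worker of $W''$ comes from $r$. These
workers thus have the same compatible jobs in $G''$, where the budgets are at most
$(2,1)$.

(b) The workers of $W'$ have no compatible job in $J''$, and $J'$ is full before
any worker of $W''$ is called.
\end{proof}

\subsection{Filling all jobs and placing all workers}

The construction alternates between markets with surplus workers and markets with
surplus jobs. A union $F$ of worker types is \textbf{admissible} if, for each
degree $c$, either $F\cap W^c$ is empty or $W^c\setminus F$ is contained in a
single region. The set of workers compatible with a given job type is admissible,
and the restriction of an admissible set to a submarket is admissible.

\begin{lem}[Filling all jobs]\label{lem:fill}
Let $F$ be admissible and let $J\cup(W\setminus F)$ be coverable. There is a
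sequence within budget, with at most $\beta(G)$ job tubes, every run of which
fills $J$ and matches all of $W\setminus F$.
\end{lem}

\begin{lem}[Placing all workers]\label{lem:place}
Let $W$ be coverable, and let $J$ be partitioned into groups $V^1,\dots,V^p$, each
a possibly empty union of types.
\begin{enumerate}
\item[(a)] There is a sequence within budget whose job tubes are at most
$\beta(G)$ \emph{core} tubes followed by tubes $R^1,\dots,R^p$, where
$R^h\subseteq V^h$. Every run matches all workers, fills the core tubes, and for
each $h$ leaves as few vacancies in $V^1\cup\dots\cup V^h$ as any matching can. If
$V^1$ is coverable, then $R^1$ is empty.
\item[(b)] There is also a sequence within budget, with at most $\beta(G)+2$ job
tubes, every run of which matches all workers and attains the same minima.
\end{enumerate}
\end{lem}

We prove the two lemmas together by induction on the number $n$ of workers.
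Lemma~\ref{lem:place} for $n$ workers uses Lemma~\ref{lem:fill} for at most $n$
workers. Lemma~\ref{lem:fill} for $n$ workers uses both lemmas for fewer than $n$,
and it is trivial for $n=0$.

\begin{proof}[Proof of Lemma~\ref{lem:place}]
Order the job types so that those of $V^1$ come first, then those of $V^2$, and so
on.

\smallskip\noindent\textbf{Blocks.}
We remove blocks from the market one at a time. Suppose that the jobs of the
remaining market are not coverable in it. Let $Y$ be the first type such that the
set $U$ of remaining jobs up to and including $Y$ is not coverable, and let $T$ be
a bottleneck of $U$ in the remaining market. Remove the block $(N(T),T)$, and call
$Y$ its \emph{pivot}.

Since $U\setminus Y$ is coverable, Lemma~\ref{lem:bottle}(c) and (d) give
$Y\subseteq T$. By Lemma~\ref{lem:bottle}(a) and the Mendelsohn--Dulmage theorem,
the block has a matching that covers all its workers and $T\setminus Y$. By
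Lemma~\ref{lem:bottle}(b), $U\setminus T$ is coverable after the removal, so the
next pivot, if any, comes later in the order. The remaining workers have no
compatible job in $T$, so they stay coverable.

When the process stops, both sides of the remaining market are coverable, so it
has a perfect matching. We make it the last block, with an empty pivot. Denote the
blocks by $(S^i,T^i)$ and their pivots by $Y^i$, for $i=1,\dots,\ell$. By
construction,
\begin{equation}\label{eq:tri}
\text{no worker of $S^i$ is compatible with a job of $T^1\cup\dots\cup T^{i-1}$.}
\end{equation}
Each removal is a cut with $J''=T$. By Lemma~\ref{lem:cut}(a), the budgets of the
blocks add up to at most those of $G$.

\smallskip\noindent\textbf{Tubes.}
Apply Lemma~\ref{lem:fill} to $(S^i,T^i\setminus Y^i)$, with $F$ the workers of
$S^i$ who are compatible with $Y^i$. Its hypothesis holds: take the matching of
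the block found above and delete the pairs that involve $Y^i$. Call the resulting
sequence $\varphi^i$. List the worker tubes of $\varphi^\ell$ first, then those of
$\varphi^{\ell-1}$, and so on. Overlay the job tubes of all the $\varphi^i$ to
obtain the core tubes, and let $R^h$ be the union of the pivots contained in
$V^h$. This sequence is within budget and has at most $\beta(G)$ core tubes. If
$V^1$ is coverable, no pivot lies in it, so $R^1$ is empty.

\smallskip\noindent\textbf{Runs.}
We show, for $i=\ell,\ell-1,\dots,1$, that the workers of $S^i$ fill
$T^i\setminus Y^i$ and that the rest of them take jobs in the tube containing
$Y^i$. When their turn begins, the core jobs of the blocks with larger index are
full. By \eqref{eq:tri}, all of $T^i$ is vacant, and they cannot take jobs of
blocks with smaller index. On the core tubes they therefore perform a run of
$\varphi^i$, which fills $T^i\setminus Y^i$.

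The number of them who find no core job is $|S^i|-|T^i\setminus Y^i|\le|Y^i|$, and
each of these is compatible with $Y^i$. Each thus finds a vacancy in $Y^i$. By
\eqref{eq:tri} and the order of the pivots, no earlier tube $R^h$ contains a job
compatible with him. So he takes a job in the tube containing $Y^i$, as claimed.

It follows that the number of vacancies in $V^1\cup\dots\cup V^h$ is
$\sum_{i\le q}(|T^i|-|S^i|)$, where $Y^1,\dots,Y^q$ are the nonempty pivots in
these groups. No matching leaves fewer, because $T^1\cup\dots\cup T^q$ lies in
these groups and all its neighbors lie in $S^1\cup\dots\cup S^q$. This proves (a).

For (b), let $m$ be the number of blocks that contain workers. At most $m$ of the
tubes $R^h$ contain the pivot of such a block. Merge all the other tubes $R^h$
into one and place it last. The analysis of the runs is unchanged. If $m=0$, there
is at most one job tube. Otherwise each of the $m$ blocks has $\beta\ge1$, so each
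has $\beta\le\beta(G)-m+1$, and this bounds the number of core tubes. The total is
at most $(\beta(G)-m+1)+m+1=\beta(G)+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Let $d=|W|-|J|\ge0$. If $F$ is empty, then $d=0$ and filling $J$ matches every
worker, so we may replace $F$ by $W$. We can therefore fix a degree $c$ that
occurs in $F$. Put
\[
D=W^c,\qquad E=D\cap F,\qquad M=D\setminus F,
\]
and let $O$ be the set of jobs open to $c$. If $M$ is nonempty, it lies in one
region, which we call $s$. Let $a$ be a region that maximizes $|E_a|$. Since $F$
is a union of types, $D_a=E_a$ and $s\ne a$.

\smallskip\noindent\textbf{A reduction.}
Let $X$ be $E$ or $E_a$, and suppose that $U=W\setminus X$ is not coverable and
cannot fill $J$. Take a bottleneck $S$ of $U$ and the cut with $J'=N(S)$. By
Lemma~\ref{lem:bottle}(d), $W'\supseteq S$ is nonempty. By
Lemma~\ref{lem:bottle}(a), $J'\ne J$, and so $W''=N(J'')$ is nonempty too.

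Both parts satisfy the hypothesis of the lemma. In $G'$, the jobs are coverable by
Lemma~\ref{lem:bottle}(a), and $W'\setminus F$ is coverable because all its
neighbors lie in $J'$. In $G''$, the jobs are coverable because all their
neighbors lie in $W''$, and $W''\setminus F\subseteq U\setminus S$ is coverable by
Lemma~\ref{lem:bottle}(b). The Mendelsohn--Dulmage theorem combines the two
statements in each part. Induction and Lemma~\ref{lem:cut} then give the required
sequence.

We may thus assume that $W\setminus X$ is coverable or can fill $J$. Comparing
$|W\setminus X|$ with $|J|$, we obtain, for $X\in\{E,E_a\}$,
\begin{equation}\label{eq:star}
\text{$W\setminus X$ can fill $J$ if $|X|\le d$,\qquad
$W\setminus X$ is coverable if $|X|>d$.}
\end{equation}
We distinguish six cases. In each, we assume that no earlier case applies.

\smallskip\noindent\textbf{Case 1: $|E|\le d$.}
By \eqref{eq:star} and the Mendelsohn--Dulmage theorem, the induction hypothesis
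applies to $(W\setminus E,J)$ with the admissible set $F\setminus E$. Add $E$ as a
last worker tube. Degree $c$ uses one tube if $M$ is empty. Otherwise it uses two,
and it occurs in at least two regions. So the sequence is within budget.

\smallskip
From now on $|E|>d$, so $W\setminus E$ is coverable. The remaining cases share one
construction. We \emph{postpone} a nonempty set $X\subseteq D$ such that
$W\setminus X$ is coverable. We apply Lemma~\ref{lem:place}(a) to
$(W\setminus X,J)$ with two or three groups, where $W\setminus X$ can fill $V^1$.
We then append worker tubes for $X$. When the first worker of $X$ is called, all
other workers are matched and exactly $|X|-d$ jobs are vacant, all of them in
$R^2$ or $R^3$. Since $R^1$ is empty, the number of job tubes is at most
$\beta(W\setminus X,J)+p-1$, where $p$ is the number of groups. In each case below,
removing $X$ lowers $\beta_c$ by at least $p-1$, so this number is at most
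$\beta(G)$. Note also that $W\setminus D$ can fill $J\setminus N(D)$, and hence
$J\setminus O$, because $J$ is coverable.

\smallskip\noindent\textbf{Case 2: all workers of $D$ have the same compatible
jobs.}
Postpone $D$, with groups $J\setminus N(D)$ and $N(D)$. This lowers $\beta_c$ by
one. Append the tubes $\langle M,E\rangle$, which are within budget as in Case~1.
The $|D|-d>|M|$ vacancies are compatible with all of $D$, so all of $M$ is matched
and all vacancies are filled.

\smallskip
From now on $\alpha_c(G)=3$ and $\beta_c(G)=2$.

\smallskip\noindent\textbf{Case 3: $|E_a|\le d$.}
Postpone $E$, with groups $J\setminus O$ and $O$, and append the single tube $E$.
The remaining workers of degree $c$ have budgets at most $(1,1)$. If a job in
region $t$ stayed vacant, all of $E_{-t}$ would be matched. But
$|E_{-t}|\ge|E|-d$, so these workers would fill every vacancy, a contradiction.

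\smallskip
From now on $|E_a|>d$, so $W\setminus E_a$ is coverable by \eqref{eq:star}. Say
that a region $r$ \emph{absorbs} a set $Z\subseteq D$ if $W\setminus Z$ can fill
$J\setminus O_r$. We will use the following observation.
\begin{itemize}
\item[$(\ast)$] Suppose that all vacant jobs lie in $O$, no worker of $Z$ has been
called, and a worker of $D_r$ finds no compatible vacancy. Then all vacant jobs
lie in $O_r$, so the current matching shows that $r$ absorbs $Z$.
\end{itemize}

\smallskip\noindent\textbf{Case 4: no region other than $a$ absorbs $E_a$.}
Postpone $D$, with groups $J\setminus O$, $O_a$ and $O_{-a}$. This lowers
$\beta_c$ by two. Append the tubes $\langle D_{-a},E_a\rangle$.

Take a matching that fills $J$ and delete the workers of $D$. This leaves at most
$|D_{-a}|$ vacancies in the first two groups. By Lemma~\ref{lem:place}(a), $R^2$
therefore has at most $|D_{-a}|$ vacancies when the turn of $D$ begins. The
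workers of $D_{-a}$ are compatible with these jobs and take them first, so $R^2$
is filled. By $(\ast)$ with $Z=E_a$, all of $D_{-a}\supseteq M$ is matched. The
$|E_a|-d$ remaining vacancies lie in $O_{-a}$, and $E_a$ fills them.

\smallskip
In the last two cases some region $b\ne a$ absorbs $E_a$. We choose $b=s$ if $M$
is nonempty and $s$ absorbs $E_a$.

\smallskip\noindent\textbf{Case 5: $b$ absorbs $D_{-b}$.}
Postpone $D_{-b}$, with groups $J\setminus O_b$ and $O_b$. This is allowed,
because $W\setminus D_{-b}\subseteq W\setminus E_a$ is coverable and can fill the
first group. Append the tubes $\langle M_{-b},E_{-b}\rangle$. The remaining
workers $D_b$ have budgets at most $(1,1)$, so degree $c$ uses at most three tubes
and $\beta_c$ falls by at least one. The vacancies lie in $O_b$ and are compatible
with all of $D_{-b}$. Their number is $|D_{-b}|-d>|M_{-b}|$, since
$E_a\subseteq E_{-b}$. So all of $M_{-b}$ is matched and all vacancies are filled.

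\smallskip\noindent\textbf{Case 6: $b$ does not absorb $D_{-b}$.}
Postpone $D$, with groups $J\setminus O$, $O_{-b}$ and $O_b$. This lowers
$\beta_c$ by two. Append the tubes $\langle D_b,M_{-b},E_{-b}\rangle$.

By $(\ast)$ with $Z=D_{-b}$, all of $D_b$ is matched. If a worker of $M_{-b}$ were
unmatched, $(\ast)$ would show that $s$ absorbs $E_a$. Then $b=s$ and $M_{-b}$ is
empty, a contradiction. So all of $M$ is matched.

It remains to show that every job is filled. Since $b$ absorbs $E_a$, some
matching fills $J\setminus O_b$ without using $E_a$. Deleting the workers of
$D_{-a}$ from it leaves at most $|D|-|E_a|$ vacancies in the first two groups. By
Lemma~\ref{lem:place}(a), $R^2$ has at most $|D|-|E_a|$ vacancies when the turn of
$D$ begins.

Suppose that a job $j$ in region $t$ stays vacant. There were at most $|D|$
vacancies, so some worker of $D$ is unmatched. He belongs to $E_{-b}$ and comes
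from $t$. Hence $t\ne b$, so $j\in R^2$, and $D_t=E_t$, so $|D_t|\le|E_a|$. Every
worker of $D_{-t}$ was compatible with $j$ and therefore took another job from
$R^2$. Thus $R^2$ had at least $|D|-|E_a|+1$ vacancies, a contradiction.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of workers. If $W$ is coverable, apply
Lemma~\ref{lem:place}(b) with the levels as groups.

Otherwise, let $c$ be the first degree such that $U=W^{\le c}$ is not coverable.
Take a bottleneck $S$ of $U$, which is nonempty, and the cut with $J'=N(S)$. In
the submarket $(S,J')$, the jobs are coverable by Lemma~\ref{lem:bottle}(a), and
$S\setminus W^c$ is coverable by the choice of $c$. By the Mendelsohn--Dulmage
theorem, Lemma~\ref{lem:fill} applies with $F=S\cap W^c$. By
Lemma~\ref{lem:bottle}(c), the workers of $W'\setminus S$ have degrees in
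$\{c+1,\dots,k\}$. Append one tube for each of their degrees. We obtain a sequence
for $G'$ within budget, with at most $\beta(G)$ job tubes. Each of its runs fills
$J'$ with workers of $S$ and matches all of $S\setminus W^c$.

Combine it, as in Lemma~\ref{lem:cut}(b), with the sequence for $G''$ given by
induction. The result is within budget and has at most $\beta(G)+2$ job tubes. Let
$\mu$ be the outcome of any run, and let $\mu''$ be its restriction to $G''$,
which is optimal there.

Every matching of $G$ consists of pairs whose jobs lie in $J'$ and a matching of
$G''$. Since $\mu$ fills $J'$ and $\mu''$ is optimal, $\mu$ fills as many jobs of
each $J^{\le h}$ as possible. For $i\ge c$, it fills $J'$ with workers of
$W^{\le i}$, so for the same reason it matches as many workers of $W^{\le i}$ as
possible. Finally, $U\setminus S=W''\cap W^{\le c}$ is coverable in $G''$ by
Lemma~\ref{lem:bottle}(b), so $\mu''$ matches all of it. Hence $\mu$ matches all
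of $W^{\le i}$ for $i<c$, and $\mu$ is optimal.
\end{proof}

\section{Minimality of the number of tubes}\label{sec:lower}

We say that a sequence \emph{solves} a market if it is anonymous and all its runs
produce optimal matchings. The next result shows that the bounds of
Theorem~\ref{thm:main} are attained. Its starting point is a weighted version of
the three-region market in \citet[Example~2]{BC}.

\begin{thm}\label{thm:lower}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] There is a market with $k$ degrees such that every sequence that solves
it, separated or not, has at least $2k+1$ worker tubes and $2k+2$ job tubes.
\item[(b)] There is a market with $k$ degrees such that every sequence that solves
it spreads the workers of each degree over three tubes. A separated sequence
therefore needs $3k$ worker tubes.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Use the regions $x,x',1,\dots,k$ and the following types.
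\begin{center}\small
\begin{tabular}{lccc@{\qquad}lccc}
\toprule
Workers & Size & Region & Degree & Jobs & Size & Region & Open to\\
\midrule
$P$ & 2 & $x$ & 1 & $H$ & 3 & $x'$ & 1\\
$P'$ & 2 & $x'$ & 1 & $H'$ & 3 & $x$ & 1\\
$Q$ & 3 & $1$ & 1 & $X^i$, $2\le i\le k$ & 2 & $x$ & $i$\\
$K^i$, $2\le i\le k$ & 2 & $i$ & $i$ & $Y^i$, $1\le i<k$ & 2 & $i$ & $i,i+1$\\
$L^i$, $2\le i\le k$ & 2 & $i-1$ & $i$ & $Y^k$ & 2 & $k$ & $k$\\
 & & & & $Z$ & 1 & $k$ & $k$\\
\bottomrule
\end{tabular}
\end{center}
The jobs of $Y^k$ have level $2$, the job $Z$ has level $3$, and all other jobs
have level $1$. There are $4k+3$ workers and $4k+2$ jobs of level $1$.

\smallskip\noindent\textbf{Optimal matchings.}
Match both workers of $P'$ to $H'$, one worker of $Q$ to $H'$ and two to $H$, and
the workers of $P$ to $H$ and $Y^1$, one each. For $i\ge2$, match $K^i$ to
$Y^{i-1}$ and $X^i$, and $L^i$ to $X^i$ and $Y^i$, again one each. This fills all
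jobs of level $1$ and one of level $2$. Every optimal matching must do the same,
and so matches all workers and leaves $Z$ vacant.

In any such matching, six workers of degree $1$ fill $H\cup H'$, and the seventh
takes a job in $Y^1$. He belongs to $P$ or $P'$. If he belongs to $P$, the numbers
of pairs between types are successively forced to be those above. In particular,
any two consecutive types in the list
\[
P',\,H',\,Q,\,H,\,P,\,Y^1,\,K^2,\,X^2,\,L^2,\,Y^2,\,\dots,\,Y^k
\]
share a matched pair. If he belongs to $P'$, the same holds with $(P,H)$ and
$(P',H')$ exchanged. Write the relevant list as
$U^0,V^0,U^1,V^1,\dots,U^{2k},V^{2k}$.

\smallskip\noindent\textbf{Forced orders.}
Fix a sequence that solves the market. Choose any linear order of the worker types
and any linear order of the job types that agree with the order of the tubes.
Consider the run in which the worker types are called one after another in the
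first order, and each worker takes a compatible vacant job that is earliest in the
second order. Its outcome is optimal, so it gives one of the two lists.

The type $V^{2k}=Y^k$ is never full. Suppose, for some $i\ge1$, that $V^i$ has a
vacancy throughout the turn of $U^i$. Some worker of $U^i$ takes a job in
$V^{i-1}$, so $V^{i-1}$ precedes $V^i$. Another takes a job in $V^i$, so $V^{i-1}$
is full by the end of the turn. Since a worker of $U^{i-1}$ holds a job in
$V^{i-1}$, the type $U^{i-1}$ precedes $U^i$. It follows that $V^{i-1}$ has a
vacancy throughout the turn of $U^{i-1}$, and the argument repeats.

Moreover, $Y^k$ precedes $Z$, because the worker who takes a job in $Y^k$ is
compatible with $Z$. The two orders must therefore be $U^0,\dots,U^{2k}$ and
$V^0,\dots,V^{2k},Z$. Thus only two pairs of orders are possible, and they differ
both in the worker order and in the job order. As the two orders were chosen
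independently, each must have been the only one that agrees with the tubes. Every
tube is then a single type, and there are $2k+1$ worker types and $2k+2$ job
types.

\smallskip
(b) Take $k$ copies of the market in (a) with one degree. Give the workers of copy
$i$ degree $i$, and open its jobs to degree $i$ only. An optimal matching of this
market is optimal in each copy. The copies do not interact during a run, so a
sequence that solves the market restricts to one that solves each copy. By (a), it
puts the three worker types of each copy in different tubes.
\end{proof}

\section{Discussion}\label{sec:disc}

Once the lists of workers and vacancies are known, the tubes can always be
arranged so that a sequential, irrevocable and anonymous draw is optimal. The
number of tubes required is governed by the number of degrees. The arrangement can
also be found in polynomial time: each step of the construction computes maximum
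matchings and bottlenecks, and then either removes agents or divides the market
into disjoint parts. All of this takes place before the first lot is drawn.

Two questions about the count remain open. If different degrees may share a tube,
Theorems~\ref{thm:main} and~\ref{thm:lower} place the worst-case number of worker
tubes between $2k+1$ and $3k$, and we do not know its exact value for $k\ge2$.
Also, the lower bounds range over all eligibility rules and job rankings, so the
particular pattern in Corollary~\ref{cor:hist} may need fewer than six tubes on
each side.

\end{document}
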